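\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Nm}{\mathbf N}
\newcommand{\srw}{\mathsf P}
\newcommand{\one}{\mathbf 1}
\newcommand{\Cp}{\operatorname{Cap}}
\newcommand{\conn}{\leftrightarrow}
\newcommand{\nconn}{\nleftrightarrow}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{Self-Organized Criticality of the Arboreal Gas\\ on Nonamenable Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The finite trees of a supercritical random forest are expected to look like critical percolation clusters, as they do on complete graphs and on regular trees. We prove that they have the critical size exponent on a large class of graphs with cycles. We bound the size of a finite tree by a capacity that evolves as a martingale while the tree is explored, and we control this capacity through a closed inequality for the two-point function that is uniform in the volume. As a result, the wired arboreal gas satisfies
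$\Prob(n\le |T_o|<\infty)\asymp n^{-1/2}$
on every nonamenable transitive graph at low temperature. If the degree $d$ and the spectral radius $\rho$ satisfy $d(1-\rho)^3\ge7$, the same holds at \emph{every} temperature at which the mean tree size is infinite, and hence throughout the supercritical phase. Every finitely generated nonamenable group has such a Cayley graph.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the finite trees of a random forest that percolates. The \emph{arboreal gas} on a finite graph with parameter $\beta>0$ picks an acyclic set of edges $F$ with probability proportional to $\beta^{|F|}$. For $\beta=1$ it is the uniform forest. In general it is Bernoulli percolation with $p=\beta/(1+\beta)$ conditioned to have no cycle.

On an infinite graph $G=(V,E)$ we use wired boundary conditions. For finite $\Lambda\subset V$, glue $V\setminus\Lambda$ into one vertex $\partial$, and let $\Prob_\Lambda$ be the arboreal gas on the resulting graph. A \emph{wired limit} $\Prob$ is a weak limit of $\Prob_\Lambda$ along some exhaustion of $V$. We write $T_o$ for the tree containing a fixed vertex $o$, $|T_o|$ for its number of vertices, and $\theta=\Prob(|T_o|=\infty)$.

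In supercritical Bernoulli percolation on a nonamenable transitive graph, the size of a finite cluster has an exponential tail \cite{HeH}. Forbidding cycles changes this completely. {\L}uczak and Pittel \cite{LP} found that on the complete graph the trees outside the giant stay critical at all supercritical densities. Easo, and Ray and Xiao, found the same on regular trees.

\begin{theorem}[Easo \cite{Easo}; Ray and Xiao \cite{RX}]
On the $d$-regular tree, $d\ge3$, the wired arboreal gas has $\theta>0$ exactly when $\beta>1/(d-2)$. For every $\beta\ge1/(d-2)$, the tree $T_o$ conditioned to be finite is distributed as a critical percolation cluster. In particular $\Prob(n\le|T_o|<\infty)\asymp n^{-1/2}$.
\end{theorem}

So the finite trees are critical without any tuning of $\beta$. The proofs of these results use exact enumeration or an exact recursion. We ask whether the exponent $1/2$ survives on nonamenable graphs with cycles, where neither is available.

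\subsection{Summary of Results}

Let $G$ be an infinite, connected, simple, vertex-transitive graph of degree $d$. Let $\srw$ be the transition operator of simple random walk and let $\rho=\|\srw\|$ be its norm on $\ell^2(V)$. The graph is nonamenable when $\rho<1$. Our main result is the following.

\begin{theorem}[Self-Organized Criticality]\label{thm:main}
Suppose that $\rho<1$ and that at least one of the following holds:
\[
\textup{(a)}\ \ d(1-\rho)^3\ge7,\qquad
\textup{(b)}\ \ d\beta\ge 2+\frac{11}{d(1-\rho)^2},\qquad
\textup{(c)}\ \ d\beta\rho<1 .
\]
Let $\Prob$ be any wired limit. If $\theta>0$, or more generally if $\E|T_o|=\infty$, then
\[
\frac{c}{\sqrt n}\le\Prob\bigl(n\le|T_o|<\infty\bigr)\le\frac{C}{\sqrt n}
\qquad\text{for all }n\ge1,
\]
where $c,C>0$ depend only on $d$, $\rho$ and $\beta$. Moreover, every infinite tree has one end almost surely, and \textup{(b)} implies $\theta>0$.
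\end{theorem}

Condition (a) does not involve $\beta$. On graphs satisfying it, the theorem covers the whole supercritical phase, and also every $\beta$ with $\theta=0$ and infinite mean tree size. The constants do not involve $\theta$. Since $1/d=\srw^2(o,o)\le\rho^2$, condition (a) holds whenever $\rho\le1/5$. By a theorem of Thom \cite{Thom}, every finitely generated nonamenable group has Cayley graphs of arbitrarily small spectral radius, so it has one to which (a) applies.

The upper bound comes from an inequality that holds on every finite graph. A \emph{network} is a finite set $\Lambda$ together with an extra vertex $\partial$, symmetric edge weights $W_{xy}\ge0$ for $x,y\in\Lambda$ with $W_{xx}=0$, and weights $h_x\ge0$ on the edges $x\partial$. Its arboreal gas gives a forest probability proportional to the product of its edge weights. For nonempty $A\subseteq\Lambda$, contract $A$ to a single vertex $a$ and define the \emph{capacity}
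\begin{equation}\label{eq:cap}
\Cp(A)=\frac{\text{total weight of the forests with }a\conn\partial}{\text{total weight of the forests with }a\nconn\partial}.
\end{equation}

\begin{theorem}[Capacity Bound]\label{thm:cap}
Consider a network with $W_{xy}\le\beta$ for all $x,y\in\Lambda$, and let $o\in\Lambda$. Suppose that $\kappa>\Cp(\{o\})$ and that $\Cp(A)\ge\kappa$ for every connected set $A\subseteq\Lambda$ with $o\in A$ and $|A|=n$. Then
\[
\Prob\bigl(o\nconn\partial,\ |T_o|\ge n\bigr)\le
\frac{3(1+\beta)\sqrt n}{\kappa-\Cp(\{o\})}\ \Prob(o\conn\partial).
\]
\end{theorem}

If capacity grows linearly, this gives the exponent $1/2$. The matching lower bound, in an averaged form, needs no geometric assumption beyond transitivity. Put
\[
\psi=\lim_{\Lambda\uparrow V}\Prob_\Lambda(o\conn\partial),\qquad
t_n=\lim_{\Lambda\uparrow V}\Prob_\Lambda(o\nconn\partial,\ |T_o|\ge n),\qquad
\chi=\sum_{x\in V}\lim_{\Lambda\uparrow V}\Prob_\Lambda(o\conn x\nconn\partial).
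\]
These limits exist by Lemma~\ref{lem:limits}.

\begin{theorem}[Universal Lower Bound]\label{thm:lower}
On every infinite connected simple transitive graph of degree $d$, and for every $\beta>0$, the inequality $\psi>0$ implies $\chi=\infty$. Whenever $\chi=\infty$,
\[
\sum_{k=1}^nt_k\ge\frac{\sqrt n}{3(d\beta)^2}\qquad\text{for all }n\ge2(1+d\beta)^2 .
\]
\end{theorem}

\subsection{Discussion and Related Work}

The arboreal gas is the $q\to0$ limit of the random-cluster model with $p=\beta q$, and it has a fermionic representation with a continuous symmetry \cite{CJSSS}. Bauerschmidt, Crawford, Helmuth and Swan \cite{BCHS} used this symmetry to rule out percolation in two dimensions. Bauerschmidt, Crawford and Helmuth \cite{BCH} proved percolation at large $\beta$ in three or more dimensions, where they also found power-law decay of truncated correlations. Halberstam and Hutchcroft \cite{HH} studied the number and the ends of the infinite trees on $\mathbb Z^d$, and Martin and Yeo \cite{MY} described the critical window of the complete graph. The closest earlier results are those of \cite{Easo,RX}. We know of no published determination of the size exponent on a nonamenable transitive graph other than a tree.

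One obstacle is that the model is not known to be monotone in its edge weights. Monotonicity would follow from the conjectured negative correlation of edges, which Purbhoo \cite{Pur} recently proved for adjacent edges. We use monotonicity only in the weights of the edges at $\partial$. This is a consequence of his theorem, and we derive it directly in Lemma~\ref{lem:mono}.

Several ideas in the proof have predecessors. The exploration martingale is the analogue for forests of the effective-conductance martingale of Morris \cite{Mor}, which Lyons, Morris and Schramm \cite{LMS} used to bound the size of pasts in the wired uniform spanning forest. For that model the exponent $1/2$ on nonamenable graphs is due to Hutchcroft \cite{Hut}. In place of electrical networks we use a variant of the loop-erased walk of Wilson's algorithm \cite{Wil}. The lower bound is the tree-graph argument of Aizenman and Newman \cite{AN}. In Section~\ref{sec:operator} we close an inequality for a resolvent and exclude its large branch by continuity, a device that Akbas and Sra \cite[Proposition~2.5]{AS} use for averaged resolvents. Condition (a) is in the spirit of the highly nonamenable graphs of Schonmann \cite{Sch}.

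We do not settle the question on every nonamenable graph. When (a) fails, Theorem~\ref{thm:main} leaves out the bounded window $1/\rho\le d\beta<2+11/(d(1-\rho)^2)$. The conditions (a)--(c) are used only to show that the two-point function is a bounded operator on $\ell^2(V)$, and the two-sided bound holds at any $\beta$ with $\E|T_o|=\infty$ at which this is true.

\section{Proof of the Capacity Bound, Theorem~\ref{thm:cap}}

We will reveal $T_o$ one edge at a time and follow the capacity of the revealed part. This capacity is a nonnegative martingale, so its quadratic variation has a tail of order $n^{-1/2}$. The work lies in showing that a large tree forces a large quadratic variation. For this we represent capacity as the measure of a set of trajectories.

Throughout this section $\mathcal G=(\Lambda,W,h)$ is a network and $Z$ is the total weight of its forests. A forest uses at most one edge from a parallel class, so parallel edges may be merged by adding their weights. For $U\subseteq\Lambda$, let $\mathcal G^U$ be the network obtained by gluing $U$ to $\partial$. Its vertex set is $\Lambda\setminus U$ and its boundary weights are $h_x+\sum_{u\in U}W_{xu}$. Let $Z^U$ be the total weight of its forests, and set
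\[
\mu(U)=Z^U/Z .
\]
The forests of $\mathcal G^U$ correspond to the forests of $\mathcal G$ in which the vertices of $U\cup\{\partial\}$ lie in distinct trees. Hence $Z^U$ is nonincreasing in $U$. If $\tau$ is a tree with vertex set $U\subseteq\Lambda$, and $W^\tau$ is the product of its edge weights, then contracting $\tau$ gives
\begin{equation}\label{eq:tree}
\Prob(\tau\subseteq F,\ \tau\nconn\partial)=W^\tau\mu(U).
\end{equation}

A \emph{path} is a nonempty sequence $\gamma=(v_0,\dots,v_k)$ of distinct vertices of $\Lambda$. Its length is $k$ and its \emph{tip} is $v_k$. We write $\mu(\gamma)$ for $\mu(\{v_0,\dots,v_k\})$. Two vertices of a tree are joined by exactly one path in it, so the \emph{two-point function} satisfies
\begin{equation}\label{eq:S}
S(x,y):=\Prob(x\conn y\nconn\partial)=\sum_{\gamma:x\to y}W^\gamma\mu(\gamma).
\end{equation}
The matrix $S$ is symmetric. Put $q_x=S(x,x)=\mu(\{x\})$ and $\psi_x=1-q_x=\Prob(x\conn\partial)$. Summing over the path from $x$ to $\partial$ gives
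\begin{equation}\label{eq:ward}
\psi_x=\sum_{y\in\Lambda}S(x,y)h_y .
\end{equation}

\subsection{A Loop-Erased Walk with Retraction}

The \emph{retracting walk} is the following continuous-time Markov chain on paths. From the state $\gamma=(v_0,\dots,v_k)$ it has three kinds of moves.
\begin{itemize}
\item \emph{Step.} For each $y\in\Lambda$, at rate $W_{v_ky}$ the tip moves to $y$. If $y\notin\gamma$, then $y$ is appended. If $y=v_j$, the state becomes $(v_0,\dots,v_j)$.
\item \emph{Retraction.} At rate $1$ the vertex $v_k$ is removed. If $k=0$, the walk \emph{dies}.
\item \emph{Exit.} At rate $h_{v_k}$ the walk is absorbed at $\partial$.
\end{itemize}
Almost surely the walk dies or exits. We write $P_x$ for its law when started from the path $(x)$.

\begin{lemma}[Occupation formula]\label{lem:occ}
Under $P_x$, the expected time spent in a state $\gamma$ with first vertex $x$ is $W^\gamma\mu(\gamma)$. In particular, $S(x,y)$ is the expected time that the tip spends at $y$, and $q_x$ is the probability that the walk dies.
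\end{lemma}

The proof is a short counting identity, given in Appendix~\ref{app:occ}. The lemma makes boundary conditions easy to compare.

\begin{lemma}[Monotonicity]\label{lem:mono}
Each $\mu(U)$ and each $S(x,y)$ is nonincreasing in the weights $h$. If $U,U'\subseteq\Lambda$ are disjoint, then
\begin{equation}\label{eq:submult}
\mu(U\cup U')\le\mu(U)\mu(U').
\end{equation}
Consequently the two-point function $S^U$ of $\mathcal G^U$ satisfies $S^U(x,y)\le S(x,y)$ for $x,y\notin U$.
\end{lemma}

\begin{proof}
Increasing $h$ only stops the walk earlier. The walk in $\mathcal G^U$ is the walk in $\mathcal G$, stopped when it first steps into $U$. So the death probability $q_x^U=Z^{U\cup\{x\}}/Z^U$ in $\mathcal G^U$ is nonincreasing in both $h$ and $U$. For $U'=\{x_1,\dots,x_m\}$ we have
\[
\frac{\mu(U\cup U')}{\mu(U)}=\prod_{i=1}^m q_{x_i}^{\,U\cup\{x_1,\dots,x_{i-1}\}} .
\]
Comparing with the case $U=\emptyset$ gives \eqref{eq:submult}, and that case gives monotonicity of $\mu$ in $h$. The claims about $S$ follow from \eqref{eq:S}.
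\end{proof}

Now start walks from the boundary. Define the finite measure $\Nm=\sum_{x\in\Lambda}h_xP_x$, and say that a trajectory \emph{visits} $A$ if its tip lies in $A$ at some time.

\begin{lemma}[Capacity as a hitting measure]\label{lem:hit}
For every nonempty $A\subseteq\Lambda$, we have $\Cp(A)=\Nm(\text{visit }A)$.
\end{lemma}

\begin{proof}
The denominator in \eqref{eq:cap} is $Z^A$. In the numerator, sum over the path joining $\partial$ to $a$. It is either a single edge, or it runs through a path $\gamma$ in $\Lambda\setminus A$ from some $x$ to some $y$. With $W(y,A)=\sum_{u\in A}W_{yu}$, the second kind contributes $h_xW^\gamma W(y,A)Z^{A\cup\gamma}$. Therefore
\[
\Cp(A)=\sum_{x\in A}h_x+\sum_{x\notin A}h_x\sum_{y\notin A}S^A(x,y)W(y,A).
\]
By Lemma~\ref{lem:occ} applied to $\mathcal G^A$, the inner sum over $y$ is $P_x(\text{visit }A)$.
\end{proof}

\subsection{The Capacity Martingale}

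Let $\Q=\Prob(\,\cdot\mid o\nconn\partial)$. We explore $T_o$ under $\Q$, starting from $A_0=\{o\}$ and $D_0=\emptyset$. At time $t$, take the first edge $e$, in a fixed order, that has positive weight, is not in $D_t$, and joins $A_t$ to a vertex $y\in\Lambda\setminus A_t$. If $e\in F$, we call the step \emph{open} and add $y$ to $A_t$. Otherwise we add $e$ to $D_t$. Edges at $\partial$ are never examined. We stop when $|A_t|=n$ or when no such edge is left, and we keep everything constant afterwards.

Let $\mathcal G_t$ be the network with the edges of $D_t$ deleted, and define
\[
Y_t=\Cp_{\mathcal G_t}(A_t).
\]
Then $Y_0=\psi_o/q_o$. Below, $\Cp$ without a subscript refers to the original network.

\begin{proposition}[Capacity martingale]\label{prop:mart}
The process $(Y_t)$ is a nonnegative $\Q$-martingale. At every open step,
\begin{equation}\label{eq:jump}
Y_{t+1}-Y_t\ge\frac{\Cp(A_{t+1})-\Cp(A_t)}{1+\beta}.
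\end{equation}
\end{proposition}

\begin{proof}
Fix the history up to time $t$, write $A=A_t$, and let $e$ be the next edge, with weight $w\le\beta$ and endpoint $y\notin A$. Let $\mathcal G'$ be $\mathcal G_t$ with $e$ deleted. Denote by $N_0,Z_0$ the numerator and the denominator of \eqref{eq:cap} for the set $A$ in $\mathcal G'$, and by $N_1,Z_1$ those for $A\cup\{y\}$. Splitting forests according to whether they contain $e$ gives
\[
Y_t=\frac{N_0+wN_1}{Z_0+wZ_1}.
\]
Given the history, the unrevealed edges form an arboreal gas on $\mathcal G_t$ with $A$ contracted, conditioned on $a\nconn\partial$. So the step is open with probability $\pi=wZ_1/(Z_0+wZ_1)$. Then $Y_{t+1}=N_1/Z_1$, and otherwise $Y_{t+1}=N_0/Z_0$. Thus $Y_t=\pi N_1/Z_1+(1-\pi)N_0/Z_0$, which is the martingale property.

At an open step, Lemma~\ref{lem:hit} gives
\[
Y_{t+1}-Y_t=(1-\pi)\Bigl(\frac{N_1}{Z_1}-\frac{N_0}{Z_0}\Bigr)
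=(1-\pi)\,\Nm_{\mathcal G'}(\text{visit }y\text{ but not }A).
\]
Since $Z_1\le Z_0$, we have $1-\pi\ge1/(1+\beta)$.

It remains to compare $\mathcal G'$ with $\mathcal G$. The two networks have the same weights $h$, and every deleted edge has an endpoint in $A$. We can therefore couple their walks so that they agree until the walk in $\mathcal G$ first visits $A$. A trajectory in $\mathcal G$ that never visits $A$ is then also the trajectory in $\mathcal G'$. Hence
\[
\Nm_{\mathcal G'}(\text{visit }y\text{ but not }A)\ge\Nm_{\mathcal G}(\text{visit }y\text{ but not }A)=\Cp(A\cup\{y\})-\Cp(A).\qedhere
\]
\end{proof}

The right side of \eqref{eq:jump} refers to the original network, so it telescopes. This is what allows us to avoid monotonicity in the interior edges.

\subsection{Proof of Theorem~\ref{thm:cap}}

We use the weak-type inequality of Burkholder \cite{Bur}. Its short proof is recalled in Appendix~\ref{app:square}.

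\begin{lemma}[Square function bound]\label{lem:square}
If $(Y_t)$ is a nonnegative martingale with deterministic initial value, then for every $\lambda>0$ the event $\sum_t(Y_{t+1}-Y_t)^2\ge\lambda^2$ has probability at most $3Y_0/\lambda$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:cap}]
If $|T_o|\ge n$, the exploration makes exactly $n-1$ open steps and ends with a connected set of $n$ vertices containing $o$. By \eqref{eq:jump}, the increments of $Y$ at these steps add up to at least $(\kappa-\Cp(\{o\}))/(1+\beta)$. The Cauchy--Schwarz inequality then gives
\[
\sum_t(Y_{t+1}-Y_t)^2\ge\lambda^2,\qquad\text{where }\lambda=\frac{\kappa-\Cp(\{o\})}{(1+\beta)\sqrt n}.
\]
By Lemma~\ref{lem:square},
\[
\Prob(o\nconn\partial,\ |T_o|\ge n)=q_o\,\Q(|T_o|\ge n)\le\frac{3q_oY_0}{\lambda}=\frac{3\psi_o}{\lambda}.\qedhere
\]
\end{proof}

\section{Proof of Self-Organized Criticality}

We return to an infinite transitive graph $G$, and write $b=d\beta$. To apply Theorem~\ref{thm:cap} we need the capacity of a set to be proportional to its size. A second moment argument reduces this to the boundedness of the two-point function on $\ell^2(V)$, and nonamenability enters only in the proof of that boundedness.

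If $\theta=0$, capacities may vanish in the limit. We therefore add a small uniform field and remove it at the end. For finite $\Lambda\subset V$ and $\varepsilon\ge0$, let $\mathcal G_{\Lambda,\varepsilon}$ be the network with $W_{xy}=\beta\one_{\{x\sim y\}}$ and
\[
h_x=\varepsilon+\beta\,\bigl|\{y\notin\Lambda:y\sim x\}\bigr| .
\]
Its arboreal gas is $\Prob_{\Lambda,\varepsilon}$, so that $\Prob_{\Lambda,0}=\Prob_\Lambda$. We attach the same subscripts to $\mu$, $S$ and $\Cp$.

\subsection{Wired Limits}

\begin{lemma}[Infinite-volume limits]\label{lem:limits}
As $\Lambda\uparrow V$, the quantities $\mu_{\Lambda,\varepsilon}$ and $S_{\Lambda,\varepsilon}$ increase to automorphism-invariant limits $\mu_\varepsilon$ and $S_\varepsilon$. These in turn increase to $\mu:=\mu_0$ and $S:=S_0$ as $\varepsilon\downarrow0$. The limits
\[
\psi(\varepsilon)=\lim_{\Lambda}\Prob_{\Lambda,\varepsilon}(o\conn\partial),\qquad
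t_n(\varepsilon)=\lim_{\Lambda}\Prob_{\Lambda,\varepsilon}(o\nconn\partial,\ |T_o|\ge n)
\]
exist, and they converge to $\psi$ and $t_n$ as $\varepsilon\downarrow0$. Every wired limit $\Prob$ satisfies
\begin{equation}\label{eq:tn}
t_n=1-\psi-\Prob(|T_o|<n),\qquad \E\bigl[|T_o|;\,|T_o|<\infty\bigr]\le\chi .
\end{equation}
\end{lemma}

This is a routine consequence of Lemma~\ref{lem:mono}; see Appendix~\ref{app:limits}. For the rest of the section, $\mu$ and $S$ without subscripts denote these infinite-volume limits, unless a general network is specified. In particular $\chi=\sum_xS(o,x)$.

\subsection{Volume-free Bound on the Two-Point Operator}\label{sec:operator}

\begin{proposition}[Bounded two-point operator]\label{prop:op}
Suppose that $\rho<1$ and that one of \textup{(a)}, \textup{(b)}, \textup{(c)} holds. Then the norm $\|S\|$ on $\ell^2(V)$ is bounded by a finite constant depending only on $d$, $\rho$ and $\beta$. Under \textup{(b)} we also have $\psi>0$.
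\end{proposition}

\begin{proof}
Fix $\Lambda$ and $\varepsilon$. Write $\widetilde S=S_{\Lambda,\varepsilon}$ and $\bar q(\varepsilon)=\max_{x\in\Lambda}\widetilde S(x,x)$, and let $\srw_\Lambda$ be the restriction of $\srw$ to $\Lambda$. Inequalities between matrices below are entrywise.

\emph{A closed inequality.} Start the retracting walk from $x$. The expected number of departures of the tip from $y$ equals the expected number of arrivals, counting the start as an arrival. The total rate of moves is $1+\varepsilon+b$, so Lemma~\ref{lem:occ} gives
\[
(1+\varepsilon+b)\widetilde S(x,y)=\one_{\{x=y\}}+b(\widetilde S\srw_\Lambda)(x,y)
+\sum_{\gamma:x\to y}\ \sum_{z\in\Lambda\setminus\gamma}W^\gamma W_{yz}\,\mu_{\Lambda,\varepsilon}(\gamma\cup\{z\}).
\]
The second term on the right counts arrivals by steps, and the third counts arrivals by retractions. By \eqref{eq:submult} the third term is at most $b\,\bar q(\varepsilon)\widetilde S(x,y)$. Thus
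\[
\omega\widetilde S\le I+b\widetilde S\srw_\Lambda\qquad\text{whenever }\ \omega\le1+b-b\,\bar q(\varepsilon).
\]
If in addition $\omega>b\rho$, we may iterate this inequality. The remainder $\widetilde S(b\srw_\Lambda/\omega)^k$ tends to zero because $\|\srw_\Lambda\|\le\rho$. We obtain
\begin{equation}\label{eq:dyson}
\widetilde S\le(\omega-b\srw)^{-1}\qquad\text{whenever }\ b\rho<\omega\le1+b-b\,\bar q(\varepsilon).
\end{equation}
Since $\bar q\le1$, in case (c) we may take $\omega=1$. Letting $\Lambda\uparrow V$ with $\varepsilon=0$ gives $\|S\|\le1/(1-b\rho)$.

\emph{Continuity in the field.} Put $s=(2+\rho)/3$, so that $\rho<s<1$. We next treat all $b$ with
\begin{equation}\label{eq:cond}
b>\frac1s+\frac1{ds^2(s-\rho)(1-s)} .
\end{equation}
Let $q^*=1/b+1-s$. If $\bar q(\varepsilon)\le q^*$, then \eqref{eq:dyson} applies with $\omega=bs$.

The spectral measure of $\srw$ at a vertex is supported in $[-\rho,\rho]$. It has mean $0$ and second moment $1/d$, because $G$ is simple. Integrating the identity
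\[
\frac1{s-\lambda}=\frac1s+\frac\lambda{s^2}+\frac{\lambda^2}{s^2(s-\lambda)}
\]
against it bounds the diagonal entries of $(s-\srw)^{-1}$. Hence $\bar q(\varepsilon)\le q^*$ implies
\[
\bar q(\varepsilon)\le\frac1b\Bigl(\frac1s+\frac1{ds^2(s-\rho)}\Bigr)<q^*,
\]
where the last inequality is equivalent to \eqref{eq:cond}. So $\bar q$ never takes the value $q^*$.

The function $\bar q$ is continuous on $[0,\infty)$. By \eqref{eq:ward} we have $1-q_x\ge\varepsilon q_x$, so $\bar q(\varepsilon)\le1/(1+\varepsilon)<q^*$ for large $\varepsilon$. Therefore $\bar q(0)<q^*$. Applying \eqref{eq:dyson} at $\varepsilon=0$ and letting $\Lambda\uparrow V$ gives
\[
\|S\|\le\frac1{b(s-\rho)},\qquad 1-\psi\le q^*<1,
\]
where $q^*<1$ because $b>1/s$.

\emph{The conditions.} We have $s\ge2/3$, $s-\rho=2(1-\rho)/3$ and $1-s=(1-\rho)/3$. The right side of \eqref{eq:cond} is therefore at most $3/2+81/(8d(1-\rho)^2)$, so (b) implies \eqref{eq:cond}.

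Finally, suppose that (a) holds and (c) fails, so that $b\ge1/\rho$. The right side of \eqref{eq:cond} is less than $1/\rho$ exactly when $ds(s-\rho)^2(1-s)>\rho$. This holds, since
\[
ds(s-\rho)^2(1-s)=\tfrac4{27}\,d(1-\rho)^3s\ge\tfrac{28}{27}\,s>\rho .\qedhere
\]
\end{proof}

\subsection{Linear Growth of Capacity}

\begin{lemma}[Second moment bound]\label{lem:second}
In any network, let $\ell$ be the time that the tip spends in $A\subseteq\Lambda$. Then
\[
\Nm(\ell)=\sum_{x\in A}\psi_x,\qquad
\Nm(\ell^2)\le2\sum_{v\in\Lambda}\psi_v\,(\one_A+WS\one_A)(v)\,(S\one_A)(v).
\]
\end{lemma}

The proof is in Appendix~\ref{app:second}. Both moments carry a single factor of $\psi$, which is why our constants do not degenerate when $\theta$ is small.

\begin{proposition}[Linear capacity]\label{prop:linear}
Suppose that $\|S\|<\infty$, and put $M=2\|S\|(1+b\|S\|)$. For every $\varepsilon>0$ we have $\psi(\varepsilon)>0$, and for every finite nonempty $A\subset V$,
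\[
\liminf_{\Lambda\uparrow V}\Cp_{\Lambda,\varepsilon}(A)\ge\frac{\psi(\varepsilon)\,|A|}{M}.
\]
\end{proposition}

\begin{proof}
By \eqref{eq:ward}, $\psi(\varepsilon)\ge\varepsilon/(1+\varepsilon)>0$. Lemma~\ref{lem:hit} and the Cauchy--Schwarz inequality give $\Cp_{\Lambda,\varepsilon}(A)\ge\Nm(\ell)^2/\Nm(\ell^2)$. As $\Lambda\uparrow V$, each $\psi_v$ tends to $\psi(\varepsilon)$, so $\Nm(\ell)\to\psi(\varepsilon)|A|$.

Since $S_{\Lambda,\varepsilon}\le S$, Lemma~\ref{lem:second} gives $\Nm(\ell^2)\le2\sum_{v\in\Lambda}\psi_vf(v)$, where
\[
f=(\one_A+b\srw S\one_A)\cdot S\one_A,\qquad
\sum_{v\in V}f(v)\le(1+b\|S\|)\,\|S\|\,|A| .
\]
By dominated convergence, $\limsup_\Lambda\Nm(\ell^2)\le M\psi(\varepsilon)|A|$. The claim follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

Let $\Lambda$ be the ball of radius $R$ around $o$. Then $h_x\le b$, and $h_x=0$ unless $x$ is at distance $R$ from $o$. By \eqref{eq:ward} and monotonicity in $\Lambda$,
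\[
\psi\le\Prob_\Lambda(o\conn\partial)\le b\sum_{x:\,\operatorname{dist}(o,x)=R}S(o,x).
\]
Summing over $R$ shows that $\psi>0$ implies $\chi=\infty$.

Now assume $\chi=\infty$. Let $g_r$ be the sum of $\beta^{|\gamma|}\mu(\gamma)$ over the self-avoiding paths $\gamma$ in $G$ that start at $o$ and have length $|\gamma|\le r$. Then $g_0\le1$ and $g_r\uparrow\chi=\infty$. Removing the first vertex of a path and using \eqref{eq:submult} and transitivity gives
\begin{equation}\label{eq:growth}
g_{r+1}\le1+bg_r .
\end{equation}

Under $\Prob_\Lambda$, let $X$ be the number of vertices joined to $o$ by a path in $F$ of length at most $r$ if $o\nconn\partial$, and let $X=0$ otherwise. By \eqref{eq:tree}, $\E_\Lambda X\to g_r$ as $\Lambda\uparrow V$.

Two paths from $o$ in a tree consist of a common initial path followed by two disjoint continuations, either of which may be empty. Apply \eqref{eq:tree} to their union and \eqref{eq:submult} to the three pieces. Each continuation contributes at most $1+bg_r$, so
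\[
\E_\Lambda X^2\le g_r(1+bg_r)^2 .
\]
Since $\min(X,n)\ge X-X^2/(4n)$, we conclude that for every $r$,
\[
\sum_{k=1}^nt_k=\lim_{\Lambda}\E_\Lambda\bigl[\min(|T_o|,n);\,o\nconn\partial\bigr]
\ge g_r\Bigl(1-\frac{(1+bg_r)^2}{4n}\Bigr).
\]

Let $n\ge2(1+b)^2$, and let $r$ be the largest index with $1+bg_r\le\sqrt{2n}$. It exists because $g_0\le1$ and $g_r\to\infty$. By \eqref{eq:growth}, $1+b+b^2g_r>\sqrt{2n}$, and hence $g_r\ge\sqrt{2n}/(2b^2)$. Therefore
\[
\sum_{k=1}^nt_k\ge\frac{g_r}2\ge\frac{\sqrt n}{3b^2}.\tag*{\qed}
\]

\subsection{Proof of Theorem~\ref{thm:main}}

By Proposition~\ref{prop:op}, the constant $M$ of Proposition~\ref{prop:linear} is bounded in terms of $d$, $\rho$ and $\beta$.

\emph{Upper bound.} Let $0<\varepsilon\le1$ and $n\ge2M(2+b)$. The walk from $o$ dies at its first move with probability $1/(1+\varepsilon+b)$. Hence $q_o\ge1/(2+b)$, and
\[
\limsup_{\Lambda}\Cp_{\Lambda,\varepsilon}(\{o\})\le(2+b)\psi(\varepsilon)\le\frac{\psi(\varepsilon)\,n}{2M}.
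\]
There are only finitely many connected sets of size $n$ containing $o$. So by Proposition~\ref{prop:linear}, for any $\kappa<\psi(\varepsilon)n/M$ all of them have capacity at least $\kappa$ once $\Lambda$ is large. Apply Theorem~\ref{thm:cap}, let $\Lambda\uparrow V$, and then let $\kappa\uparrow\psi(\varepsilon)n/M$. This gives
\[
t_n(\varepsilon)\le\frac{3(1+\beta)\sqrt n\;\psi(\varepsilon)}{\psi(\varepsilon)\,n/(2M)}=\frac{6(1+\beta)M}{\sqrt n}.
\]
The bound does not depend on $\varepsilon$, so it holds for $t_n$. After enlarging the constant to cover small $n$, we have
\begin{equation}\label{eq:upper}
t_n\le C/\sqrt n\qquad\text{for all }n\ge1.
\end{equation}
In particular $t_n\to0$. It follows from \eqref{eq:tn} that
\[
\theta=\psi,\qquad t_n=\Prob(n\le|T_o|<\infty).
\]
This proves the upper bound. By Proposition~\ref{prop:op}, it also shows that $\theta>0$ under (b).

\emph{Lower bound.} Suppose that $\E|T_o|=\infty$. If $\theta>0$, then $\psi>0$, and $\chi=\infty$ by Theorem~\ref{thm:lower}. If $\theta=0$, then $\chi=\infty$ by \eqref{eq:tn}. Choose an integer $K\ge2(1+b)^2$ with $\sqrt K\ge9b^2C$. The sequence $t_k$ is nonincreasing, so Theorem~\ref{thm:lower} and \eqref{eq:upper} give, for every $n\ge1$,
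\[
3C\sqrt n\le\frac{\sqrt{Kn}}{3b^2}\le\sum_{k=1}^{Kn}t_k\le2C\sqrt n+Kn\,t_n .
\]
Hence $t_n\ge C/(K\sqrt n)$.

\emph{Ends.} Fix an edge $e=xy$. Let $B_n$ be the event that $e\in F$ and that $x$ and $y$ both lie in components of $F\setminus\{e\}$ with at least $n$ vertices. This event depends on finitely many edges. In a large $\Lambda$, deleting $e$ maps $B_n$ injectively to forests in which $x$ and $y$ lie in distinct trees of size at least $n$, and it divides the weight by $\beta$. At least one of these two trees avoids $\partial$. Therefore $\Prob(B_n)\le2\beta t_n\to0$. Almost surely no edge splits its tree into two infinite parts, so every infinite tree has one end. \qed

\appendix

\section{Proofs of technical statements from Section 2}

\subsection{Proof of Lemma~\ref{lem:occ}}\label{app:occ}

The chain has finitely many states and is absorbed almost surely. Its expected occupation times are therefore the unique solution $m$ of the balance equations, which say that the flow out of each state equals the flow into it, with a unit source at the initial state. We check that $m(\gamma)=W^\gamma\mu(\gamma)$ solves them.

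Let $\gamma$ have tip $v$, and let $U$ be the set of its other vertices. The state $\gamma$ can be entered in three ways:
\begin{itemize}
\item by appending $v$ to the preceding path, or from the source if $U=\emptyset$;
\item by retraction from $\gamma$ followed by one further vertex $y$;
\item by a step to $v$ from $\gamma$ followed by a path $\eta$ with tip $y$.
\end{itemize}
Write $U_v=U\cup\{v\}$, and let $v\eta$ denote the path $v$ followed by $\eta$. After removing the common factor $W^\gamma/Z$, the balance equation at $\gamma$ is
\begin{equation}\label{eq:balance}
\Bigl(1+h_v+\sum_{y\in\Lambda}W_{vy}\Bigr)Z^{U_v}
=Z^U+\sum_{y\notin U_v}W_{vy}\Bigl(Z^{U_v\cup\{y\}}+\sum_{\eta}W^{v\eta}Z^{U_v\cup\eta}\Bigr),
\end{equation}
where $\eta$ ranges over the paths in $\Lambda\setminus U_v$ with tip $y$.

To prove \eqref{eq:balance}, view $Z^{U_v}$ as the weight of the forests of $\mathcal G^U$ with $v\nconn\partial$. Let $R_y$ be the weight of those among them in which $y\conn\partial$, with $R_y=Z^{U_v}$ for $y\in U$ and $R_v=0$.

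A forest of $\mathcal G^U$ either has $v\nconn\partial$, or it has a unique first edge on the path from $v$ to $\partial$. Removing that edge gives
\begin{equation}\label{eq:first}
Z^U=(1+h_v)Z^{U_v}+\sum_{y\in\Lambda}W_{vy}R_y .
\end{equation}
Next let $y\notin U_v$. In a forest of $\mathcal G^U$ with $v\nconn\partial$, the vertex $y$ lies in the tree of $\partial$, in neither the tree of $\partial$ nor that of $v$, or in the tree of $v$. In the last case we sum over the path from $v$ to $y$. This gives
\begin{equation}\label{eq:three}
Z^{U_v}=R_y+Z^{U_v\cup\{y\}}+\sum_\eta W^{v\eta}Z^{U_v\cup\eta}.
\end{equation}
Multiply \eqref{eq:three} by $W_{vy}$, sum over $y\notin U_v$, and combine with \eqref{eq:first}. The result is \eqref{eq:balance}.

The statement about $S$ now follows from \eqref{eq:S}. The walk dies only from the state $(x)$, and it does so at rate $1$. Its death probability is therefore $m((x))=q_x$. \qed

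\subsection{Proof of Lemma~\ref{lem:square}}\label{app:square}

Let $\varphi(y)=2\lambda y-y^2$ for $0\le y\le\lambda$, and $\varphi(y)=\lambda^2$ for $y\ge\lambda$. This function is nonnegative, concave and $C^1$. With $\Delta_t=Y_{t+1}-Y_t$,
\[
\varphi(Y_{t+1})\le\varphi(Y_t)+\varphi'(Y_t)\Delta_t-\Delta_t^2\,\one_{\{Y_t,\,Y_{t+1}\le\lambda\}} .
\]
Taking expectations and summing over $t$ gives
\[
\E\sum_t\Delta_t^2\,\one_{\{Y_t,\,Y_{t+1}\le\lambda\}}\le\varphi(Y_0)\le2\lambda Y_0 .
\]
By Markov's inequality, the event that $\sup_tY_t\le\lambda$ and $\sum_t\Delta_t^2\ge\lambda^2$ has probability at most $2Y_0/\lambda$. By Doob's inequality, $\sup_tY_t>\lambda$ has probability at most $Y_0/\lambda$. \qed

\section{Proofs of technical statements from Section 3}

\subsection{Proof of Lemma~\ref{lem:limits}}\label{app:limits}

If $\Lambda\subset\Lambda'$, then $\mathcal G_{\Lambda,\varepsilon}$ is obtained from $\mathcal G_{\Lambda',\varepsilon}$ by gluing $\Lambda'\setminus\Lambda$ to $\partial$. By Lemma~\ref{lem:mono}, $\mu_{\Lambda,\varepsilon}(U)$ is therefore nondecreasing in $\Lambda$ and nonincreasing in $\varepsilon$. Its limit in $\Lambda$ is a supremum over all finite sets, so it does not depend on the exhaustion and is automorphism-invariant. For fixed $\Lambda$ the quantity is continuous in $\varepsilon$, and exchanging the two suprema gives $\mu_\varepsilon(U)\uparrow\mu_0(U)$. The claims about $S$ follow from \eqref{eq:S} by monotone convergence. Those about $\psi(\varepsilon)=1-\mu_\varepsilon(\{o\})$ are the case $U=\{o\}$.

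Let $\tau$ be a finite tree containing $o$, and let $\Lambda$ contain $\tau$ and its neighbours. Apply inclusion--exclusion to the edges of $G$ that leave the vertex set of $\tau$. By \eqref{eq:tree}, this writes $\Prob_{\Lambda,\varepsilon}(T_o=\tau)$ as a finite linear combination of values $\mu_{\Lambda,\varepsilon}(U)$, with coefficients independent of $\Lambda$ and $\varepsilon$. Here $T_o=\tau$ includes the requirement $o\nconn\partial$. So this probability converges as $\Lambda\uparrow V$, and the limit is continuous at $\varepsilon=0$.

For $\varepsilon=0$, the event $T_o=\tau$ depends on finitely many edges of $G$. Its limiting probability is thus $\Prob(T_o=\tau)$ for every wired limit $\Prob$. The identity
\[
\Prob_{\Lambda,\varepsilon}(o\nconn\partial,\ |T_o|\ge n)=\mu_{\Lambda,\varepsilon}(\{o\})-\sum_{|\tau|<n}\Prob_{\Lambda,\varepsilon}(T_o=\tau)
\]
now gives the claims about $t_n(\varepsilon)$ and the first part of \eqref{eq:tn}.

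Finally, for every $x$ and $n$, the sum of $\Prob_\Lambda(T_o=\tau)$ over the trees $\tau\ni x$ with $|\tau|<n$ is at most $S_{\Lambda,0}(o,x)$. Letting $\Lambda\uparrow V$ and then $n\to\infty$ gives $\Prob(x\in T_o,\ |T_o|<\infty)\le S(o,x)$. Summing over $x$ proves the second part of \eqref{eq:tn}. \qed

\subsection{Proof of Lemma~\ref{lem:second}}\label{app:second}

By Lemma~\ref{lem:occ}, the symmetry of $S$ and \eqref{eq:ward},
\[
\Nm(\ell)=\sum_xh_x(S\one_A)(x)=\sum_{y\in A}\psi_y .
\]
Let $E_\gamma$ denote expectation for the walk started from the state $\gamma$. The Markov property and Lemma~\ref{lem:occ} give
\begin{equation}\label{eq:kac}
\Nm(\ell^2)=2\sum_xh_x\sum_{\gamma:x\to A}W^\gamma\mu(\gamma)\,E_\gamma\ell .
\end{equation}

We claim that, for $\gamma=(v_0,\dots,v_k)$,
\begin{equation}\label{eq:phases}
E_\gamma\ell\le\sum_{j=0}^k(S\one_A)(v_j).
\end{equation}
Say that the walk is in phase $j$ at a given time if $(v_0,\dots,v_j)$ is the longest initial segment of $\gamma$ that has been an initial segment of the state at all times so far. The phase never increases. If phase $j$ occurs, it begins in the state $(v_0,\dots,v_j)$. During it, the part of the state from $v_j$ onwards is a retracting walk started from $v_j$ in $\mathcal G^{\{v_0,\dots,v_{j-1}\}}$, and the phase ends when that walk dies or exits. By Lemmas~\ref{lem:occ} and~\ref{lem:mono}, the expected time that the tip spends in $A$ during phase $j$ is at most $(S\one_A)(v_j)$. This proves \eqref{eq:phases}.

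Insert \eqref{eq:phases} into \eqref{eq:kac}, and cut $\gamma$ immediately after the marked vertex $v=v_j$. By \eqref{eq:submult}, $\mu(\gamma)$ is at most the product of the values of $\mu$ on the two pieces. Summing over $x$ and the first piece gives $\sum_xh_xS(x,v)=\psi_v$. The second piece is either empty, which requires $v\in A$, or it is a path from a neighbour of $v$ to $A$. It contributes at most $(\one_A+WS\one_A)(v)$. This is the stated bound. \qed

\end{document}
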